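\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\const}{\mathrm{const.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Boundary Currents of Bounded Harmonic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Lott's theorem that an exact $p$-hyperform
on $S^{n-1}$ with bounded Poisson transform is Sobolev
$\HH^{-p-\epsilon}$-regular.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free discrete group of orientation-preserving
isometries of the hyperbolic space $H^n$, with quotient map
$\pi : H^n \to H^n/\Gamma$. Write $\Lambda \subset S^{n-1}$ for its limit set
and $\Omega$ for the complement of $\Lambda$. A closed and coclosed form on
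$H^n/\Gamma$ has a boundary value on $S^{n-1}$. This paper is about how singular
that boundary value can be. As in \cite{Lott}, the degree $p$ is an integer
with $1 \le p \le \frac n2$.

We first recall how boundary values are defined. A $p$-hyperform on $S^{n-1}$ is
a $p$-form with hyperfunction coefficients. It is a current if the coefficients
are distributions. For $X \in H^n$, the visual map $A_X$ identifies the unit
sphere $S_X \subset T_XH^n$ with $S^{n-1}$. A vector $v \in T_XH^n$ determines a
vector field $V$ on $S_X$ by orthogonal projection. The Poisson transform of a
$p$-hyperform $\omega$ is the $p$-form on $H^n$ given by
\begin{equation} \label{def}
\Phi_p(\omega)(v_1, \ldots, v_p) = \frac{1}{\mathrm{vol}(S_X)}
\int_{S_X} (A_X^*\omega)(V_1, \ldots, V_p) \, d\mathrm{vol}.
\end{equation}
By construction, $\Phi_p$ commutes with isometries.

\begin{theorem}[Gaillard {\cite[Th\'eor\`eme 2]{Gaillard}}] \label{gaillard}
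The map $\Phi_p$ takes the exact $p$-hyperforms on $S^{n-1}$ bijectively onto
the $p$-forms on $H^n$ that are both closed and coclosed.
\end{theorem}

Lott used this correspondence to study $L^2$-cohomology. His main analytic
result, which we reprove, is the following.

\begin{theorem}[Lott {\cite[Theorem 8]{Lott}}] \label{main}
Let $\omega$ be an exact $p$-hyperform on $S^{n-1}$ with
$\sup_{H^n} |\Phi_p(\omega)| < \infty$. Then $\omega$ belongs to the Sobolev
space $\HH^{-p-\epsilon}$ for every $\epsilon > 0$.
\end{theorem}

The proof in \cite{Lott} starts from Gaillard's hypergeometric expansion of
$\Phi_p(\omega)$ in eigenforms of the sphere. It estimates the radial component
by passing to Legendre and Bessel functions and applying steepest descent. We
know of no other proof in this generality.

Our proof starts from (\ref{def}) and has two steps. First, the tangential
component of $\Phi_p(\omega)$ is obtained from $\xi \wedge \omega(\xi)$ by
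integrating against a \emph{positive scalar} kernel. By symmetry, this only has
to be checked at one point, where it is Stokes' theorem. Second, that kernel is
at most $2^{n-2p}$ times the Euclidean Poisson kernel. This bounds its
eigenvalues from below without computing them. We use no special functions, no
asymptotic expansions and no result of \cite{Gaillard} or \cite{Lott}.

With Theorem \ref{gaillard}, the same two steps give Lott's description of the
boundary values of $L^2$-harmonic forms.

\begin{theorem}[Lott {\cite[Theorems 6 and 9]{Lott}}] \label{limit}
Suppose that $p < \frac n2$. For an $L^2$-harmonic $p$-form $\alpha$ on
$H^n/\Gamma$, put $\omega_\alpha = \Phi_p^{-1}(\pi^*\alpha)$.
\begin{enumerate}
\item If $\omega_\alpha$ is a current then it vanishes on $\Omega$.
\item If $\Gamma$ is convex-cocompact then $\alpha \mapsto \omega_\alpha$ is an
isomorphism onto the space of $\Gamma$-invariant exact $p$-hyperforms with
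support in $\Lambda$. All of these lie in $\HH^{-p-\epsilon}$ for every
$\epsilon > 0$.
\end{enumerate}
\end{theorem}

Lott states part (2) for $p < \frac{n-1}{2}$, and quotes
\cite{Mazzeo-Phillips} to identify these spaces with compactly-supported
cohomology. For $p = \frac{n-1}{2}$, compare \cite{Olbrich}.

Several ingredients have precedents. Reducing to a scalar problem by tensoring
with a finite-dimensional representation is the ``twisting'' of Bunke and
Olbrich \cite{Bunke-Olbrich}, and our first step is an explicit instance of it.
They combine twisting with scattering theory to prove regularity of invariant
distributions of geometrically finite groups, and they improve Lott's exponent
when $\Gamma$ is convex-cocompact but not cocompact. Writing Poisson kernels for
forms in Minkowski coordinates is common in physics; see \cite{Tamaoka}. The
scalar kernel that arises is a standard one \cite{Liu-Peng}. Boundary values of
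bounded eigenfunctions were characterized by Grellier and Otal
\cite{Grellier-Otal}, and Poisson transforms of forms with coefficients in
Lebesgue spaces by Ben Said, Boussejra and Koufany \cite{BBK}.

Theorem \ref{main} is proved in Section \ref{regularity} and Theorem
\ref{limit} in Section \ref{limitsets}.

\section{Regularity} \label{regularity}

Let $d\xi$ be the rotation-invariant probability measure on
$S = S^{n-1} \subset \R^n$. An integral involving a hyperfunction means its
pairing with a real-analytic function.

Realize $H^n$ as a sheet of the hyperboloid $\langle X, X \rangle = -1$ in
Minkowski space $\R e_0 \oplus \R^n$. The point $r\theta$ of the ball model,
with $\theta \in S$, and the boundary point $\xi \in S$ correspond to
\begin{equation} \label{coords}
X = \frac{(1+r^2)\, e_0 + 2r\, \theta}{1-r^2}
\qquad \text{and} \qquad Z(\xi) = e_0 + \xi.
\end{equation}
Put
\[
P(X,\xi) = - \frac{1}{\langle X, Z(\xi) \rangle}
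= \frac{1-r^2}{|r\theta - \xi|^2}.
\]
We use the metrics to identify forms with multivectors. Thus a $p$-form on
$H^n$ has its value at $X$ in $\bigwedge^p X^\perp \otimes \C$. A $p$-hyperform
$\omega$ is a $\bigwedge^p \C^n$-valued hyperfunction on $S$ with
$\iota_\xi \omega = 0$. At $X = e_0$ the visual map is the identity, and
(\ref{def}) reads
\begin{equation} \label{origin}
\Phi_p(\omega)(e_0) = \int_S \omega \, d\xi.
\end{equation}

\begin{lemma} \label{scalar}
If $\omega$ is an exact $p$-hyperform then for all $X \in H^n$,
\begin{equation} \label{identity}
X \wedge \Phi_p(\omega)(X) = \int_S P(X,\xi)^{n-p} \; Z(\xi) \wedge \omega(\xi)
\, d\xi.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $X = e_0$, so that $P = 1$. By (\ref{origin}), the right side
minus the left side is $\int_S \xi \wedge \omega \, d\xi$. Up to constant
factors, the components of this multivector are the integrals
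$\int_S \omega \wedge dx_{j_1} \wedge \ldots \wedge dx_{j_{n-1-p}}$. They vanish
by Stokes' theorem, since $\omega$ is exact.

The group $\mathrm{SO}_0(n,1)$ is transitive on $H^n$, preserves exactness and
commutes with $\Phi_p$. So it remains to show that the right side of
(\ref{identity}) is equivariant. Given $g$ in this group, define
$\lambda = \lambda(\xi) > 0$ by $g Z(\xi) = \lambda Z(g\xi)$. Differentiation
gives
\[
g v \equiv \lambda \, dg(v) \mod Z(g\xi), \qquad v \in T_\xi S.
\]
As $Z(g\xi)$ is null and orthogonal to $T_{g\xi}S$, the map $\lambda \, dg$ is an
isometry. Hence $(g_*\omega)(g\xi)$ is $\lambda^p$ times the image of
$\omega(\xi)$ under this isometry, and
\begin{gather*}
P(gX, g\xi) = \lambda \, P(X,\xi), \qquad d(g\xi) = \lambda^{1-n} \, d\xi, \\
(Z \wedge g_*\omega)(g\xi) = \lambda^{p-1} \, g\bigl( Z(\xi) \wedge \omega(\xi)
\bigr).
\end{gather*}
The powers of $\lambda$ cancel, because $(n-p) + (1-n) + (p-1) = 0$. This change
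of variables is real-analytic, so it applies to hyperforms.
\end{proof}

For $0 < r < 1$ and a hyperfunction $f$ on $S$, possibly vector-valued, define a
smooth function $T_rf$ on $S$ by
\[
T_r f(\theta) = \int_S K_r(\theta, \xi) f(\xi) \, d\xi, \qquad
K_r(\theta,\xi) = \frac{(1-r^2)^{n-2p+1}}{|r\theta - \xi|^{2n-2p}}
= \frac{P^{n-p}}{(1-r^2)^{p-1}}.
\]

\begin{corollary} \label{pointwise}
Let $\omega$ be an exact $p$-hyperform. Put $u = \Phi_p(\omega)$ and
$f = \xi \wedge \omega$. Then
\begin{equation} \label{bound}
|T_r f(\theta)| \le (1-r)^{-p} \, |u(r\theta)|.
\end{equation}
\end{corollary}

\begin{proof}
Write $u(r\theta) = a + \nu \wedge b$, where $\nu$ is the unit radial vector at
$X$ and $a, b \in \bigwedge^* T_\theta S \otimes \C$. Apply to (\ref{identity})
the projection which sends $e_0$ to $0$ and fixes $\R^n$. It takes $X$ to
$\frac{2r}{1-r^2}\theta$, and $\nu$ to a multiple of $\theta$. Therefore
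\[
T_r f(\theta) = \frac{2r}{(1-r^2)^p} \; \theta \wedge a.
\]
Now use $|\theta \wedge a| = |a| \le |u(r\theta)|$ and $2r \le (1+r)^p$.
\end{proof}

The kernel $K_r$ depends only on $\theta \cdot \xi$. By the Funk--Hecke theorem
\cite{Muller}, an integral operator with such a kernel acts on the spherical
harmonics of each degree $k$ as a scalar. Call this scalar $m_k(r)$.

\begin{lemma} \label{eigen}
There is a $c = c(n,p) > 0$ such that for all $0 < r < 1$ and $k \ge 0$,
\[
m_0(r) \ge c, \qquad |m_k(r)| \le m_0(r), \qquad
m_0(r) - m_k(r) \le 2^{n-2p} \, k \, (1-r).
\]
\end{lemma}

\begin{proof}
Put $e_1 = (1, 0, \ldots, 0) \in S$. On the cap $|\xi - e_1| \le 1-r$ we have
$|re_1 - \xi| \le 2(1-r)$, and so $K_r(e_1,\xi) \ge 4^{p-n}(1-r)^{1-n}$. The cap
has measure at least $\const \, (1-r)^{n-1}$. This gives the first inequality.

The spherical harmonic $Y(\xi) = \mathrm{Re}\,(\xi_1 + i\xi_2)^k$ satisfies
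$Y(e_1) = 1$ and $|Y| \le 1$. Thus $m_k(r) = \int_S K_r(e_1,\xi) Y(\xi) \, d\xi$,
which gives the second inequality.

Finally, $1 - r^2 \le 2\,|re_1 - \xi|$ and $n - 2p \ge 0$. Hence $K_r$ is at
most $2^{n-2p}$ times the Euclidean Poisson kernel, and
\[
m_0(r) - m_k(r) \le 2^{n-2p} \int_S \frac{1-r^2}{|re_1 - \xi|^n}
\bigl( 1 - Y(\xi) \bigr) \, d\xi = 2^{n-2p} (1 - r^k).
\]
The equality is Poisson's formula for the harmonic polynomial
$1 - \mathrm{Re}\,(x_1 + ix_2)^k$. Since $1 - r^k \le k(1-r)$, the third
inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B = \sup |\Phi_p(\omega)|$ and $f = \xi \wedge \omega$. Let $f_k$ be the
component of $f$ in the spherical harmonics of degree $k$. As $K_r$ is
symmetric, the corresponding component of $T_rf$ is $m_k(r) f_k$.

Fix $\delta \in (0,1)$ with $2^{n-2p}\delta \le c/2$. Given $N \ge 1$, take
$r = 1 - \delta/N$. By Lemma \ref{eigen}, $m_k(r) \ge c/2$ for all $k \le N$.
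Parseval's identity and (\ref{bound}) give
\begin{equation} \label{partial}
\frac{c^2}{4} \sum_{k \le N} \|f_k\|_{L^2}^2 \le \|T_r f\|_{L^2}^2
\le B^2 \left( \frac{N}{\delta} \right)^{2p}.
\end{equation}
Taking $N = 2^j$ and summing over the dyadic blocks of $k$, we obtain
\[
\sum_{k=0}^\infty (1+k)^{-2p-2\epsilon} \, \|f_k\|_{L^2}^2
\le \const \, B^2 \sum_{j=0}^\infty 2^{-2j\epsilon} < \infty.
\]
A hyperfunction is determined by its spherical harmonic components, so
$f \in \HH^{-p-\epsilon}$. The components of $\omega = \iota_\xi f$ are linear
combinations of those of $f$ with smooth coefficients. Hence
$\omega \in \HH^{-p-\epsilon}$.
\end{proof}

The two remarks below are not needed for Theorem \ref{main}.

\medskip\noindent
{\bf Remark :} If one grants Gaillard's expansion \cite[p.~599]{Gaillard}, as
Lott does, then looking at the tangential component again gives a quick proof.
Expand $\omega = \sum_i c_i \, \omega_i$ in orthonormal exact eigenforms with
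eigenvalues $(k_i+p)(k_i+n-p)$, $k_i \ge 0$. Normalized by Gauss's summation
formula, the expansion says that the pullback of $\Phi_p(\omega)$ under
$\theta \mapsto r\theta$ is
\[
C_p \sum_i c_i \, r^{p+k_i} \, \frac{F_{k_i}(r^2)}{F_{k_i}(1)} \, \omega_i,
\qquad
F_k(z) = {}_2F_1 \bigl( p - \tfrac n2, \, p+k; \, \tfrac n2 + k + 1; \, z \bigr),
\]
where $C_p > 0$ depends only on $n$ and $p$. By Euler's integral, $F_k(z)$ is a
positive multiple of
$\int_0^1 t^{p+k-1} \bigl( (1-t)(1-zt) \bigr)^{\frac n2 - p} \, dt$. Hence
$F_k(r^2) \ge F_k(1) > 0$, and so
$\sum_i r^{2p+2k_i} |c_i|^2 \le \const \, B^2 (1-r)^{-2p}$. Taking
$r = 1 - \frac{1}{2N}$ gives the analog of (\ref{partial}).

\medskip\noindent
{\bf Remark :} Lott's standing assumption $p \le \frac n2$ entered only in Lemma
\ref{eigen}, and Theorem \ref{main} holds without it. Suppose that
$\frac n2 < p \le n-1$. Put $s = n-p$, $h(r) = (1-r)^2/r$ and
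$D = |\theta - \xi|^2$, so that $|r\theta - \xi|^2 = r(h(r) + D)$. The beta
integral gives
\[
(h + D)^{-s} = \const \int_h^\infty (t-h)^{\frac n2 - s - 1} \,
(t + D)^{-\frac n2} \, dt.
\]
For $t = h(\rho)$, Poisson's formula shows that the kernel $(t+D)^{-n/2}$ has
the positive eigenvalues $\rho^{k+n/2}/(1-\rho^2)$. Suppose that
$r \ge \frac78$ and $k(1-r) \le 1$. When $2h(r) \le t \le 3h(r)$ we have
$1 - \rho \le 2(1-r)$, so the $k$-th eigenvalue is at least $\const/(1-r)$.
Keeping only this range of $t$ gives
\[
m_k(r) \ge \const \, (1-r)^{n-2p+1} (1-r)^{n-2s} (1-r)^{-1} = \const > 0.
\]
The proof of Theorem \ref{main} then applies with $\delta = \frac18$.

\section{Limit Sets} \label{limitsets}

In this section we prove Theorem \ref{limit}. An $L^2$-harmonic form on a
complete manifold is closed and coclosed, so $\omega_\alpha$ is defined and
$\Gamma$-invariant by Theorem \ref{gaillard}. Near $r = 1$, the hyperbolic
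volume form is comparable to $(1-r)^{-n} \, dr \, d\theta$.

\begin{proof}[Proof of part (1)]
Put $u = \pi^*\alpha$ and $f = \xi \wedge \omega_\alpha$. Since $f$ is a
distribution, it lies in some $\HH^s$. By Lemma \ref{eigen}, the ratios
$m_k(r)/m_0(r)$ lie in $[-1,1]$ and tend to $1$ as $r \to 1$. By dominated
convergence,
\begin{equation} \label{converge}
\lim_{r \to 1} \; T_r f / m_0(r) = f \qquad \text{in } \HH^s.
\end{equation}

The group $\Gamma$ acts freely and properly discontinuously on
$H^n \cup \Omega$. So each point of $\Omega$ has a neighborhood $U \subset S$
such that $\pi$ is injective on $\{ r\theta : r_0 < r < 1, \ \theta \in U \}$,
for some $r_0 < 1$. The form $u$ is square-integrable on this set. Then
(\ref{bound}) gives
\[
\int_{r_0}^1 (1-r)^{2p-n} \, \|T_r f\|^2_{L^2(U)} \, dr < \infty.
\]
As $2p - n \le -1$, there is a sequence $r_j \to 1$ with $T_{r_j} f \to 0$ in
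$L^2(U)$. By (\ref{converge}) and the bound $m_0 \ge c$, the distribution $f$
vanishes on $U$. So does $\omega_\alpha = \iota_\xi f$.
\end{proof}

\begin{proof}[Proof of part (2)]
The injectivity radius of $H^n/\Gamma$ has a positive lower bound. The interior
elliptic estimate on balls of a fixed radius therefore bounds $\sup |\alpha|$ by
a multiple of $\|\alpha\|_{L^2}$. By Theorem \ref{main}, $\omega_\alpha$ lies in
$\HH^{-p-\epsilon}$. By part (1), its support is in $\Lambda$. The map
$\alpha \mapsto \omega_\alpha$ is clearly injective.

Conversely, let $\omega$ be a $\Gamma$-invariant exact $p$-hyperform with
support in $\Lambda$. Then $u = \Phi_p(\omega)$ descends to a closed and
coclosed form on $H^n/\Gamma$, and we must show that this form is $L^2$. By
convex-cocompactness, there is a compact set $E \subset H^n \cup \Omega$ whose
translates cover $H^n$. At the point $x$ of the ball model, Lemma \ref{scalar}
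reads
\[
X \wedge u(X) = (1-|x|^2)^{n-p} \int_S
\frac{Z(\xi) \wedge \omega(\xi)}{|x - \xi|^{2n-2p}} \, d\xi.
\]
Because $\omega$ is supported in $\Lambda$, the integral extends to a
real-analytic function of $x \in \R^n - \Lambda$. In particular, it is bounded
on $E$. Also
$|u|^2 = - \langle X \wedge u, X \wedge \overline{u} \rangle$ is at most the sum
of the squared moduli of the components of $X \wedge u$. Thus
$|u| = O\bigl( (1-r)^{n-p} \bigr)$ on $E \cap H^n$, and
\[
\int_{E \cap H^n} |u|^2 \, d\mathrm{vol} \le \const \int_0^1 (1-r)^{n-2p} \, dr
< \infty. \qedhere
\]
\end{proof}

\end{document}
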